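\documentclass[a4paper,fontsize=10pt,parskip=half,abstracton]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\C}{\operatorname{C}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
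\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\title{Broué's isotypy conjecture for controlled blocks with arbitrary defect groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle
\begin{abstract}\noindent
Let $B$ be a controlled $p$-block of a finite group $G$ with an arbitrary defect group $D$. Suppose that the inertial quotient of $B$ is cyclic of order $e>1$, where $e$ is a prime power or a prime power times a prime. We show that $B$ is isotypic to its Brauer correspondent in $\N_G(D)$ whenever $p>4e^2$. Thus the conclusion of Broué's isotypy conjecture holds for these blocks although $D$ need not be abelian. It fails without a bound on $p$. For $e>3$ the proof uses Alperin's Weight Conjecture, a proof of which has recently been announced.
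\end{abstract}

\section{Introduction}
Let $B$ be a $p$-block of a finite group $G$ with defect group $D$, and let $b$ be its Brauer correspondent in $\N_G(D)$. Broué~\cite{Broue} conjectured that $B$ and $b$ are isotypic if $D$ is abelian. For the sporadic groups this was verified by Rouquier~\cite{RouquierPerfect} and Sambale~\cite{Sambale}. Other results make no assumption on $G$ and restrict the local structure instead. Usami and Puig--Usami~\cite{Usami,PU1,PU2} treated inertial quotients of order at most $4$, Watanabe~\cite{Watanabe} treated cyclic hyperfocal subgroups, and \cite{Sambale} classifies the blocks with elementary abelian defect group of order $9$ up to isotypy.

Much less is known for non-abelian $D$. The blocks $B$ and $b$ have the same fusion system exactly when $B$ is \emph{controlled}, that is, when all fusion in $B$ is induced by $\N_G(D)$. This condition does not guarantee a perfect isometry, as Broué observed for the Suzuki group $Sz(8)$. Apart from nilpotent blocks~\cite{BrouePuig}, work on non-abelian defect groups has therefore concentrated on special defect groups, on abelian hyperfocal subgroups~\cite{RouquierHyp,HZZ}, or on weaker kinds of isometries~\cite{NU}. We show that every hypothesis on $D$ can be dropped if the inertial quotient is suitably restricted.

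\begin{Theorem}\label{main}
Let $B$ be a controlled $p$-block of a finite group $G$ with arbitrary defect group $D$. Suppose that the inertial quotient of $B$ is cyclic of order $e>1$, where $e$ is a prime power or a prime power times a prime \textup{(}for instance, $e<30$\textup{)}. If $e>3$, assume Alperin's Weight Conjecture. If $p>4e^2$, then $B$ is $p$-permutation equivalent, and in particular isotypic, to its Brauer correspondent in $\N_G(D)$.
\end{Theorem}

It follows that $B$ and $b$ have the same number of irreducible characters of each height, isomorphic centers, and the same Cartan matrix up to basic sets (see \cite{Broue}). The hyperfocal subgroup of $B$ can have arbitrarily large derived length. Theorem~\ref{main} is a consequence of the next result.

\begin{Theorem}\label{general}
Let $B$ be a controlled $p$-block with defect group $D$ and abelian inertial quotient $E$ of order $e>1$, and let $L:=D\rtimes E$. Suppose that the following hold.
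\begin{enumerate}[\upshape(i)]
\item The Külshammer--Puig classes of $B$ are trivial.
\item Among the subgroups $\C_E(V)$, where $V$ runs through the chief factors of $L$ below $D$, there are no three which are pairwise incomparable under inclusion.
\item $p-1\ge 4e\gcd(e,p-1)$.
\end{enumerate}
If $e>3$, assume Alperin's Weight Conjecture. Then $B$ is $p$-permutation equivalent to $\cO L$.
\end{Theorem}

A proof of the blockwise version of Alperin's Weight Conjecture~\cite{Alperin} for all finite groups has been announced in the preprint~\cite{OpenAI}. We use only its statement, recalled in Step~2, and only for sections of $G$. The arguments below do not use the classification of the finite simple groups. We do not prove Broué's conjecture in general, and Section~\ref{remarks} explains where our method stops.

The proof combines two known ideas. The first is the descending induction over local subgroups due to Puig and Usami~\cite{PU1}, which we carry out with the bimodules of Boltje and Perepelitsky~\cite{BP}. The second is Feit's coherence theorem for Frobenius groups~\cite[\S31]{Feit}, where a bound of the same shape appears. The main new ingredients are a coherence theorem for coprime actions with fixed points (Proposition~\ref{coherence}) and a reduction of each inductive step to linear characters (Lemma~\ref{criterion}).

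We fix a sufficiently large $p$-modular system with valuation ring $\cO$ and algebraically closed residue field $\FF$. Character values are regarded as complex numbers. As usual, $k(B)$ and $l(B)$ count the irreducible ordinary and Brauer characters. The Brauer construction of a module $M$ at a $p$-subgroup $P$ is denoted by $M(P)$. We identify $p$-permutation modules over $\FF$ with their unique lifts to $\cO$. A \emph{$p$-permutation equivalence} between blocks $B$ and $B'$ is a virtual $p$-permutation $(B,B')$-bimodule $\gamma$ with twisted diagonal vertices such that
\[\gamma^\vee\otimes_B\gamma=[B']\quad\text{and}\quad\gamma\otimes_{B'}\gamma^\vee=[B].\]
Either equation implies the other, and the Brauer constructions of $\gamma$ yield an isotypy \cite[Theorems~1.4 and~1.6]{BP}. For fusion systems and Külshammer--Puig classes we refer to \cite[Chapter~8]{Linckelmann}.

\section{The general method}
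Let $B$, $D$, $E$ and $L$ be as in Theorem~\ref{general}, where $B$ is a block of $G$. We put $m:=(p-1)/\gcd(e,p-1)$, so that $m\ge4e\ge8$. Alperin's Weight Conjecture is assumed until Section~\ref{small}. We build $\gamma$ one vertex at a time, starting with the largest.

\subsection{Step 1: Collect local data}
Choose a maximal $B$-Brauer pair $(D,f_D)$, and let $(R,f_R)\le(D,f_D)$ for $R\le D$. Since $B$ is controlled, its fusion system $\cF$ is the fusion system of $L$ on $D$. The group $\operatorname{O}_{p'}(\C_L(R))$ centralizes $R$ and $\C_D(R)$. By Thompson's $A\times B$ lemma it centralizes $D$, so it is trivial. Hence $\FF\C_L(R)$ is a block. In particular, $\cO L$ is a principal block with Brauer pairs $(R,1)$, and it satisfies the hypotheses on $B$.

For a fixed $R\le D$ we write
\[C:=\C_G(R),\quad N:=\N_G(R,f_R),\quad C':=\C_L(R),\quad N':=\N_L(R),\quad A:=\Aut_\cF(R)\cong N/C\cong N'/C'.\]
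After replacing $R$ by an $L$-conjugate, we have $N'=\N_D(R)\rtimes U$ with $U\le E$. Let
\[S:=\N_D(R)/R,\qquad H:=N'/R=S\rtimes U.\]
Characters of $U$ are regarded as characters of $H$ by inflation. Let $\cX$ be the set of irreducible characters of $N/R$ which belong to the image of the central idempotent $f_R$. Let $\widehat A$ be the group of linear characters of $A$ of $p'$-order. It acts by multiplication on $\cX$ and on $\Irr(H)$. Its action on $\Irr(U)$ is free, and two elements of $\Irr(U)$ lie in the same orbit if and only if they agree on $C'$.

\begin{Lemma}\label{omega}
Let $\Omega:=\{s\in U:\C_S(s)\ne1\}$. If $S\ne1$, then $\Omega=K_1\cup K_2$ for subgroups $K_1,K_2\le U$ \textup{(}possibly equal\textup{)} such that $\C_S(K_i)\ne1$.
\end{Lemma}
\begin{proof}
A chief series of $L$ through $D$ induces a $U$-invariant series of $S$, whose factors are sections of chief factors $V$ of $L$. Let $\mathcal V$ be the set of those $V$ which give a non-trivial factor. Each $V$ is an irreducible module for the abelian group $E$, so $\C_V(s)\in\{1,V\}$ for $s\in E$. By coprime action, $\Omega$ is the union of the subgroups $U\cap\C_E(V)$ with $V\in\mathcal V$, and each of them has a non-trivial fixed point on $S$. By (ii), at most two of these groups $\C_E(V)$ are maximal.
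\end{proof}

\subsection{Step 2: Count the local characters}
Alperin's Weight Conjecture states the following for a block $\beta$ of a finite group $X$. The number $l(\beta)$ equals the number of $X$-classes of pairs $(T,W)$, where $T$ is a $p$-subgroup and $W$ is a projective simple $\FF[\N_X(T)/T]$-module not annihilated by $\Br_T(1_\beta)$.

\begin{Lemma}\label{count}\hfill
\begin{enumerate}[\upshape(a)]
\item We have $|\cX|=\lvert\Irr(H)\rvert$, and exactly $|U|$ irreducible Brauer characters of $N/R$ belong to $f_R$.
\item If $S\ne1$, then no character in $\cX$ has defect zero.
\item Every $\alpha\in\widehat A$ of prime order has the same number of fixed points on $\cX$ as on $\Irr(H)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $A_1\unlhd A$ have $p'$-index, and let $N_1\le N$ be its preimage. Let $k$, $l$ and $z$ be the numbers of irreducible characters, irreducible Brauer characters and defect zero characters of $N_1/R$ which belong to $f_R$. We show that they depend only on $\cF$, $R$ and $A_1$.

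We apply Brauer's second main theorem to $N_1/R$, and the Weight Conjecture to the centralizers of its $p$-elements. This shows that $k$ is the number of $N_1$-classes of triples $(T,u,W)$ with the following properties:
\begin{itemize}
\item $T$ is a $p$-subgroup with $R\le T\le N_1$, and $u\in\Z(T/R)$;
\item $W$ is a projective simple $\FF[X/T]$-module not annihilated by $\Br_T(f_R)$, where $X$ is the stabilizer of $(T,u)$ in $N_1$.
\end{itemize}
Here we use that the Brauer homomorphism, applied to $f_R$, commutes with passing to the quotient by $R$. This holds because $f_R$ is supported on $p$-regular elements of $C$, and such an element centralizes $T$ if it centralizes $T/R$. The triples with $u=1$ are counted by $l$, and those with $T=R$ by $z$.

We have $\C_G(T)\unlhd X$. By Clifford theory, $W$ lies over a block $f$ of $\FF\C_G(T)$ with defect group $\Z(T)$ such that $(R,f_R)\le(T,f)$. Since $B$ is controlled, an element of $N$ conjugates $(T,f)$ into $(D,f_D)$. Thus the $N$-classes of such triples $(T,f,u)$ correspond to the $N'$-classes of pairs $(T,u)$ in which $T$ is $\cF$-centric, $R\le T\le\N_D(R)$ and $u\in\Z(T/R)$.

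Fix such a pair, and let $O$ be the stabilizer of $(R,u)$ in $\Out_\cF(T)$. Restriction to $R$ gives a homomorphism $\tau\colon O\to A/A_1$. The corresponding $N$-class splits into $|A/A_1:\tau(O)|$ classes under $N_1$. For each of them, the modules $W$ correspond to the projective simple modules of a twisted group algebra of $\Ker(\tau)$. The twist is the restriction of the Külshammer--Puig class at $T$, which is trivial by (i). This proves the claim.

Hence $k$, $l$ and $z$ do not change when $B$ is replaced by $\cO L$. The case $A_1=A$ gives (a) and (b). For (c), let $\alpha$ have prime order $r$ and exactly $t$ fixed points on $\cX$. For $A_1=\Ker(\alpha)$, Clifford theory gives $k=rt+(|\cX|-t)/r$. This equation determines $t$, and the same equation holds for $H$.
\end{proof}

\subsection{Step 3: Choose the bimodules}
For an injective homomorphism $\sigma$ defined on $R$, let $\Delta_\sigma:=\{(\sigma(x),x):x\in R\}$. We write $\Delta R$ if $\sigma$ is an inclusion. Define
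\[Y:=\{(g,h)\in N\times N':g\text{ and }h\text{ induce the same automorphism of }R\}.\]
This is the stabilizer of $(\Delta R,f_R\otimes1)$ in $G\times L$. Similarly, let $Y':=\N_{L\times L}(\Delta R)$. For a $p$-permutation $\FF[G\times L]$-module $M$ we obtain an $\FF[Y/\Delta R]$-module $M_R:=f_RM(\Delta R)$.

An indecomposable $M$ has \emph{type $R$} if $\Delta R$ is a vertex of $M$ and $M_R\ne0$. Such an $M$ is a $(B,\cO L)$-bimodule. Let $\cT$ be the group spanned by the modules of all types $R\le D$. We need three facts.
\begin{enumerate}[(F1)]
\item The map $M\mapsto M_R$ is a bijection from the modules of type $R$ to the projective indecomposable $\FF[Y/\Delta R]$-modules which belong to $f_R$. This is Broué's parametrization \cite[Proposition~3.3]{BP} followed by Clifford theory.
\item Let $M$ be a module of any type, $\sigma\colon R\to G$ injective, and $f$ a block of $\FF\C_G(\sigma(R))$. If $fM(\Delta_\sigma)\ne0$, then $(\sigma,f)$ is $G$-conjugate to the pair consisting of the inclusion and $f_R$. Indeed, the Brauer pairs of a module of type $Q$ are conjugate to subpairs of $(\Delta Q,f_Q\otimes1)$ by \cite[Section~5]{BP}, and conjugations in $L$ are morphisms in $\cF$.
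\item Let $M$ and $M'$ be modules of any types. The Brauer construction of $M^\vee\otimes_GM'$ at $\Delta_\phi\le L\times L$ is the direct sum of the spaces
\[(fM(\Delta_{\sigma\phi^{-1}}))^\vee\otimes_{\C_G(\sigma(R))}fM'(\Delta_\sigma)\]
over the $G$-classes of pairs $(\sigma,f)$ (see \cite[Section~7]{BP}). By (F2) it vanishes unless $\phi$ is a conjugation in $L$, and
\[(M^\vee\otimes_GM')(\Delta R)\cong M_R^\vee\otimes_CM'_R\]
as $\FF Y'$-modules. Here $(h,h')\in Y'$ acts through $(g,h)$ and $(g,h')$, for any $g\in N$ with $(g,h)\in Y$.
\end{enumerate}

Let $R_1,\ldots,R_n$ represent the $L$-classes of subgroups of $D$, with $|R_1|\ge\ldots\ge|R_n|$. For $\gamma\in\cT$ put
\[\delta:=\gamma^\vee\otimes_G\gamma-[\FF L].\]
By (F3), every indecomposable module occurring in $\delta$ has some $\Delta R_j$ as a vertex. If $j$ is the least index which occurs, then $\delta(\Delta R_j)$ is a non-zero virtual projective module for $\N_{L\times L}(\Delta R_j)/\Delta R_j$. Therefore it suffices to find $\gamma$ such that $\delta(\Delta R_j)=0$ for all $j$.

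We start with $\gamma=0$ and use induction. Suppose that $\delta(\Delta R_j)=0$ for all $j<i$, and let $R:=R_i$. Then $\delta(\Delta R)$ is a virtual projective $\FF[Y'/\Delta R]$-module, possibly zero. Adding modules of type $R$ to $\gamma$ does not change $\gamma_{R_j}$ for $j<i$. By (F3) it preserves the induction hypothesis. Our task is to achieve $\delta(\Delta R)=0$ in this way.

\subsection{Step 4: Reduce to linear characters}
Let $\mu$ be the ordinary character of $\gamma_R$. Tensoring with $\gamma_R$ and taking $C'$-coinvariants defines a map $I\colon\ZZ\Irr(H)\to\ZZ\cX$, namely
\[(I\psi)(g):=\frac1{|C'|}\sum_{h:\,(g,h)\in Y}\mu(g,h)\psi(h)\qquad(g\in N).\]
Clearly $I(\alpha\psi)=\alpha I\psi$ for $\alpha\in\widehat A$. Let $\cL\le\ZZ\Irr(H)$ be the lattice of generalized characters which vanish on the $p$-regular elements.

\begin{Lemma}\label{criterion}\hfill
\begin{enumerate}[\upshape(a)]
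\item We have $\langle Iv,I\psi\rangle=\langle v,\psi\rangle$ for $v\in\cL$ and $\psi\in\ZZ\Irr(H)$. Moreover, $I\cL$ spans the space of all functions in $\CC\cX$ which vanish on the $p$-regular elements.
\item Suppose that there are pairwise orthogonal $\chi_\rho\in\pm\cX$, for $\rho\in\Irr(U)$, such that
\begin{equation}\label{goal}
\chi_{\alpha\rho}=\alpha\chi_\rho\quad\text{and}\quad\langle Iv,\chi_\rho\rangle=\langle v,\rho\rangle\qquad(\alpha\in\widehat A,\ v\in\cL).
\end{equation}
Then $\delta(\Delta R)=0$ after adding a suitable integral combination of modules of type $R$ to $\gamma$.
\end{enumerate}
\end{Lemma}
\begin{proof}
By (F3), the character of $\delta(\Delta R)$ is
\[\pi(h,h')=\frac1{|C|}\sum_{g:\,(g,h)\in Y}\overline{\mu(g,h)}\mu(g,h')-|\{c\in C':ch'c^{-1}=h\}|.\]
Since $|Y'|=|N'||C'|$ and $|N:C|=|N':C'|$, we obtain
\begin{equation}\label{error}
\langle I\psi',I\psi\rangle-\langle\psi',\psi\rangle=\frac1{|Y'|}\sum_{(h,h')\in Y'}\pi(h,h')\overline{\psi(h)}\psi'(h')
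\end{equation}
for all $\psi,\psi'\in\ZZ\Irr(H)$.

(a) Since $\pi$ is a virtual projective character of $Y'/\Delta R$, we have $\pi(h,h')=0$ unless $hR$ and $h'R$ are $p$-regular. Thus \eqref{error} gives the first claim. The vertices of $\gamma_R$ are twisted diagonal and contain $\Delta R$. So if $\mu(g,h)\ne0$, then $gR$ is $p$-regular if and only if $hR$ is. Hence the elements of $I\cL$ vanish on the $p$-regular elements. Now $I$ is injective on $\cL$, and the dimensions agree by Lemma~\ref{count}(a).

(b) By (a), $\Phi_\rho:=\chi_\rho-I\rho$ is orthogonal to $I\cL$, so it vanishes on the $p$-singular elements. Hence it is an integral combination of projective indecomposable characters of $N/R$ belonging to $f_R$. Also, $\Phi_{\alpha\rho}=\alpha\Phi_\rho$ for $\alpha\in\widehat A$.

Let $W$ be a simple $\FF[N/R]$-module belonging to $f_R$, with projective character $\Phi$, and let $\rho\in\Irr(U)$. Through the two projections of $Y$ we form the simple $\FF[Y/\Delta R]$-module $W\otimes\rho^{-1}$. Let $P$ be its projective cover. For $\rho'\in\Irr(U)$, the $C'$-coinvariants of $P\otimes\rho'$ form a projective $\FF[N/R]$-module. By considering its head, we see that it has character $\alpha\Phi$ if $\rho'=\alpha\rho$ with $\alpha\in\widehat A$, and is zero otherwise. By (F1), $P=M_R$ for a module $M$ of type $R$. Adding $\pm M$ to $\gamma$ changes $I(\alpha\rho)$ by $\pm\alpha\Phi$, and does not change $I\rho'$ for $\rho'$ in the other $\widehat A$-orbits. Treating one orbit at a time, we can therefore arrange that $I\rho=\chi_\rho$ for all $\rho\in\Irr(U)$.

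Now the left hand side of \eqref{error} vanishes for $\psi,\psi'\in\Irr(U)$. The group $Y'$ has a normal Sylow $p$-subgroup whose quotient embeds in the abelian group $U\times U$. Hence every irreducible Brauer character of $Y'$ has the form $(h,h')\mapsto\psi(h)\overline{\psi'(h')}$ with $\psi,\psi'\in\Irr(U)$. The right hand side of \eqref{error} is the multiplicity of the corresponding projective indecomposable module in $\delta(\Delta R)$. Thus $\delta(\Delta R)=0$.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{general}}
We keep the notation of the inductive step and construct the characters $\chi_\rho$ in \eqref{goal}.

\subsection{The exceptional characters}
Let $\cE:=\Irr(H)\setminus\Irr(U)$. For $\psi\in\cE$ let $d_\psi$ be the restriction of $\psi$ to $U$, inflated to $H$. The elements $v_\psi:=\psi-d_\psi$ form a basis of $\cL$.

Suppose that $S\ne1$. The automorphisms of the $|H|$-th cyclotomic field which fix the $p'$-roots of unity contain a unique subgroup $\Gamma$ of order $p-1$. We call the $\Gamma$-orbits on $\cE$ \emph{families}. The members of a family have the same kernel, and their differences lie in $\cL$.

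\begin{Lemma}\label{families}
Every family has at least $m$ members. There are unique pairwise orthogonal $\chi_\psi\in\pm\cX$, for $\psi\in\cE$, such that $I(\psi-\psi')=\chi_\psi-\chi_{\psi'}$ whenever $\psi$ and $\psi'$ lie in the same family.
\end{Lemma}
\begin{proof}
A non-trivial $\theta\in\Irr(S)$ restricts on the center of $S/\Ker(\theta)$ to a multiple of a non-trivial linear character. Hence its stabilizer in $\Gamma$ is trivial. So the stabilizer of $\psi\in\cE$ in $\Gamma$ acts freely on the irreducible constituents of $\psi_S$, whose number divides $e$. Therefore the order of this stabilizer divides $\gcd(e,p-1)$, which proves the first claim.

The rest is the classical argument for exceptional characters. Fix $\psi$ and let $\psi'$ run through the other members of its family. The vectors $I(\psi-\psi')$ have norm $2$ and mutual inner products $1$. Since there are at least four of them, they have a unique common term $\chi_\psi\in\pm\cX$, and their other terms $-\chi_{\psi'}$ are pairwise orthogonal. Now let $\phi\ne\phi'$ be members of a different family. Then $\chi_\phi-\chi_{\phi'}$ has the same inner product with all $\chi_{\psi'}$ in the first family. Since it has norm $2$, this inner product is $0$. It follows that $\chi_\phi\ne\pm\chi_{\psi'}$.
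\end{proof}

Let $\cN:=\cX\setminus\{\pm\chi_\psi:\psi\in\cE\}$. For $S=1$ this means $\cN=\cX$. By Lemma~\ref{count}(a) we have $|\cN|=|U|$.

The next estimate replaces the degree estimates which are available for Frobenius groups.

\begin{Lemma}\label{estimate}
Let $Q\rtimes U$ be a semidirect product with $Q$ a $p$-group, and let $Z\le\Z(Q)$ be $U$-invariant. For every $\phi\in\Irr(Q\rtimes U)$ we have
\[\frac1{|U|}\sum_{s\in U}\frac{|\phi(s)|^2}{|\C_{Q/Z}(s)|}\le|U|.\]
\end{Lemma}
\begin{proof}
The restriction $\phi_Z$ has at most $|U|$ distinct constituents. So for $s\in U$, the function $z\mapsto\phi(sz)$ on $\C_Z(s)$ is a linear combination of at most $|U|$ linear characters. By the Cauchy--Schwarz inequality,
\[|\phi(s)|^2\le\frac{|U|}{|\C_Z(s)|}\sum_{z\in\C_Z(s)}|\phi(sz)|^2.\]
The coset $sQ$ is the disjoint union of $|Q:\C_Q(s)|$ conjugates of $s\C_Q(s)$. Consequently,
\[1=\langle\phi,\phi\rangle\ge\frac1{|U|}\sum_{s\in U}\frac1{|\C_Q(s)|}\sum_{z\in\C_Z(s)}|\phi(sz)|^2.\]
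The claim follows, since $|\C_Q(s)|=|\C_{Q/Z}(s)||\C_Z(s)|$ by coprime action.
\end{proof}

\begin{Proposition}\label{coherence}
For every $\phi\in\cE$ we have $Iv_\phi=\chi_\phi-y_\phi$ with $y_\phi\in\ZZ\cN$.
\end{Proposition}
\begin{proof}
Choose a chief series $S=S_0>S_1>\ldots>S_t=1$ of $H$ below $S$. Let $j$ be minimal with $S_{j+1}\le\Ker(\phi)$. By induction on $j$, the claim holds for all $\psi$ in
\[\cS:=\{\psi\in\cE:S_j\le\Ker(\psi)\}.\]
This set is a union of families, it does not contain $\phi$, and it is empty if $j=0$. Put $d:=d_\phi$ and write
\[Iv_\phi=\chi_\phi+\sum_{\psi\in\cE}w_\psi\chi_\psi-y\qquad(w_\psi\in\ZZ,\ y\in\ZZ\cN).\]
Pairing with $I(\psi-\psi')$ shows that $w_\psi$ is constant on each family. We must show that all $w_\psi$ vanish. Comparing norms gives
\begin{equation}\label{norm}
\|d\|^2=2w_\phi+\sum_{\psi\in\cE}w_\psi^2+\|y\|^2.
\end{equation}

For $s\in U$ let $c(s):=|\C_{S/S_j}(s)|$. Since $U$ is abelian, distinct elements of $U$ are not conjugate in $H/S_j$. The second orthogonality relations for $H/S_j$ and for $U$ yield
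\begin{equation}\label{orth}
\sum_{\psi\in\cS}|\langle x,d_\psi\rangle|^2=\frac1{|U|}\sum_{s\in U}(c(s)-1)|x(s)|^2
\end{equation}
for every function $x\colon U\to\CC$. Hence the $d_\psi$ with $\psi\in\cS$ span the space $\mathcal W$ of functions supported on $U_0:=\{s\in U:c(s)>1\}$.

By induction, $\langle y_\psi,y_{\psi'}\rangle=\langle d_\psi,d_{\psi'}\rangle$ for $\psi,\psi'\in\cS$. So $d_\psi\mapsto y_\psi$ defines an isometric embedding $J_0\colon\mathcal W\to\CC\cN$. Let $J_0^*$ be its adjoint, let $d_0$ be the orthogonal projection of $d$ onto $\mathcal W$, and put
\[x:=d_0-J_0^*y\in\mathcal W.\]
For $\psi\in\cS$, the equation $\langle Iv_\phi,Iv_\psi\rangle=\langle v_\phi,v_\psi\rangle$ reads $w_\psi+\langle y,y_\psi\rangle=\langle d,d_\psi\rangle$. Thus $w_\psi=\langle x,d_\psi\rangle$. Moreover, $\|y\|^2\ge\|J_0^*y\|^2=\|d_0-x\|^2$. We insert this and \eqref{orth} into \eqref{norm}, and complete the square by means of
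\[(c-1)|x|^2+|d-x|^2=c\,|x-d/c|^2+|d|^2-|d|^2/c.\]
The result is
\begin{equation}\label{key}
2w_\phi+\sum_{\psi\in\cE\setminus\cS}w_\psi^2+\frac1{|U|}\sum_{s\in U_0}c(s)\Bigl|x(s)-\frac{d(s)}{c(s)}\Bigr|^2\le\frac1{|U|}\sum_{s\in U}\frac{|d(s)|^2}{c(s)}\le e.
\end{equation}
The last inequality is Lemma~\ref{estimate} for $Q=S/S_{j+1}$ and $Z=S_j/S_{j+1}$.

If $w_\psi\ne0$ for some $\psi\notin\cS$, then the first two terms of \eqref{key} add up to at least $m-2>e$, because families have at least $m$ members. This is impossible, so these terms vanish.

Now consider the seminorm given by $\|f\|_c^2:=\frac1{|U|}\sum_{s\in U_0}c(s)|f(s)|^2$. By \eqref{key}, both $\|x-d/c\|_c$ and $\|d/c\|_c$ are at most $\sqrt e$. Hence $\|x\|_c^2\le4e$. If $w_\psi\ne0$ for some $\psi\in\cS$, then $x\ne0$, and \eqref{orth} gives
\[m\le\sum_{\psi\in\cS}w_\psi^2=\|x\|_c^2-\|x\|^2<4e.\]
This contradicts (iii).
\end{proof}

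\subsection{The non-exceptional characters}\label{nonexc}
Suppose first that $S\ne1$. Let $\Lambda\le\ZZ\Irr(U)$ be the lattice spanned by all $d_\phi$ with $\phi\in\cE$. By Proposition~\ref{coherence} and Lemma~\ref{criterion}(a), the assignment $d_\phi\mapsto y_\phi$ defines an isometric embedding $J\colon\Lambda\to\ZZ\cN$. Formula \eqref{orth}, with $S_j$ replaced by $1$, shows that $\Lambda$ spans the space of functions supported on $\Omega=K_1\cup K_2$ (see Lemma~\ref{omega}).

We claim that $\Ind_{K_i}^U\eta\in\Lambda$ for $\eta\in\Irr(K_i)$. Let $\lambda$ be a non-trivial linear character of $T:=\C_S(K_i)$. Then
\[v:=\Ind_{T\times K_i}^H\bigl((\lambda-1_T)\times\eta\bigr)\in\cL,\]
and the component of $v$ in $\ZZ\Irr(U)$ is $-\Ind_{K_i}^U\eta$. The claim follows by expressing $v$ in terms of the $v_\phi$.

For $\chi\in\pm\cN$ let $\xi_\chi$ be the unique function supported on $\Omega$ such that
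\[\langle d,\xi_\chi\rangle=\langle Jd,\chi\rangle\qquad(d\in\Lambda).\]
If $\xi_\chi=0$, then $\chi$ is orthogonal to $I\cL$, so $\pm\chi$ has defect zero by Lemma~\ref{criterion}(a). This contradicts Lemma~\ref{count}(b). Hence $\xi_\chi\ne0$.

Let $\xi_{\chi,i}$ be the restriction of $\xi_\chi$ to $K_i$. It is a generalized character, in which $\eta\in\Irr(K_i)$ has the coefficient $n_{\chi,i}(\eta):=\langle J\Ind_{K_i}^U\eta,\chi\rangle$. Since $J$ is an isometry,
\begin{equation}\label{gram}
\sum_{\chi\in\cN}n_{\chi,i}(\eta)\,n_{\chi,j}(\eta')=\langle\Ind_{K_i}^U\eta,\Ind_{K_j}^U\eta'\rangle\qquad(\eta\in\Irr(K_i),\ \eta'\in\Irr(K_j)).
\end{equation}
In particular,
\[\sum_{\chi\in\cN}\bigl(\|\xi_{\chi,1}\|^2+\|\xi_{\chi,2}\|^2\bigr)=2|U|=2|\cN|.\]
Every summand is at least $2$. This is clear if both restrictions are non-zero. If one of them vanishes, then the other is a non-zero generalized character of degree $0$, so it has norm at least $2$. Therefore every summand equals $2$.

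Thus either both restrictions have norm $1$, or one vanishes and the other has the form $\eta-\eta'$ with $\eta\ne\eta'$. The second case does not occur. Indeed, for $i=j$ and $\eta\ne\eta'$ the right hand side of \eqref{gram} is $0$, while no term on the left is positive.

Let $\cN^+:=\{\chi\in\pm\cN:\xi_\chi(1)=1\}$. We have shown that $\cN^+$ contains exactly one of $\pm\chi$ for each $\chi\in\cN$, and that $\xi_{\chi,1}$ and $\xi_{\chi,2}$ are linear characters for $\chi\in\cN^+$. By \eqref{gram}, a given pair $(\eta_1,\eta_2)$ arises from exactly $\langle\Ind_{K_1}^U\eta_1,\Ind_{K_2}^U\eta_2\rangle$ elements of $\cN^+$. This is also the number of $\rho\in\Irr(U)$ which extend both $\eta_1$ and $\eta_2$. Hence the maps
\begin{equation}\label{maps}
\cN^+\ni\chi\longmapsto\xi_\chi|_\Omega,\qquad\Irr(U)\ni\rho\longmapsto\rho|_\Omega
\end{equation}
have fibers of the same size over every function on $\Omega$. If $S=1$, then $\Omega=\varnothing$ and $\cL=0$. In this case we put $\cN^+:=\cN$, and the same statement holds trivially.

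It remains to take $\widehat A$ into account. The uniqueness in Lemma~\ref{families} gives $\chi_{\alpha\psi}=\alpha\chi_\psi$ for $\psi\in\cE$ and $\alpha\in\widehat A$. Hence $\widehat A$ acts on $\cN^+$, and both maps in \eqref{maps} are equivariant.

Let $\alpha\in\widehat A$ have prime order. All fixed points of $\alpha$ on $\Irr(H)$ lie in $\cE$. By Lemma~\ref{count}(c), the corresponding characters $\pm\chi_\psi$ are all the fixed points of $\alpha$ on $\cX$. So $\widehat A$ acts freely on $\cN^+$, as it does on $\Irr(U)$. The stabilizer of a function on $\Omega$ therefore acts freely on its two fibers in \eqref{maps}, and these have the same size. It follows that there is an $\widehat A$-equivariant bijection
\[\Irr(U)\to\cN^+,\qquad\rho\mapsto\chi_\rho,\]
such that $\xi_{\chi_\rho}=\rho$ on $\Omega$. Since $d_\phi$ is supported on $\Omega$, we obtain
\[\langle Iv_\phi,\chi_\rho\rangle=-\langle Jd_\phi,\chi_\rho\rangle=-\langle d_\phi,\rho\rangle=\langle v_\phi,\rho\rangle\qquad(\phi\in\cE).\]
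This proves \eqref{goal}.

By Lemma~\ref{criterion}(b), the inductive step is complete. After $n$ steps we have $\gamma^\vee\otimes_B\gamma=[\cO L]$, so $\gamma$ is a $p$-permutation equivalence. This proves Theorem~\ref{general} under the assumption of the Weight Conjecture.

\subsection{The case $e\le3$}\label{small}
We now remove this assumption for $e\in\{2,3\}$, by induction on $|D|$. The conjecture was used only in Lemma~\ref{count}, for the blocks $\beta$ of the groups $\C_{N_1/R}(u)$ which correspond to $f_R$.

Consider a self-centralizing $\beta$-Brauer pair with subgroup $T/R$. Its block covers a defect zero block of $T\C_G(T)/T$. By the Frattini argument, its outer automizer is a section of $\Out_\cF(T')$ for some conjugate $T'\le D$ of $T$. So this automizer has a normal Sylow $p$-subgroup of index $1$ or $e$. By Alperin's fusion theorem, $\beta$ is controlled. Its inertial index $e'$ is $1$ or $e$, and $\beta$ has exactly $e'$ weights.

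If $R\ne1$, then the defect groups of $\beta$ are smaller than $D$. Hence $l(\beta)=e'$, by induction if $e'=e$ and by \cite{BrouePuig} if $e'=1$. So Lemma~\ref{count} holds for $R\ne1$.

Let $R=1$, so that $A=1$ and $H=L$. For $u\ne1$ the same argument applies to the block of $\C_G(u)/\langle u\rangle$ dominated by $\beta$. This gives $k(B)-l(B)=k(L)-l(L)$, which suffices for Lemma~\ref{criterion}(a). Parts (b) and (c) of Lemma~\ref{count} are trivial here.

It remains to check that $|\cN|=e$. This was not used in Section~\ref{nonexc} until after \eqref{gram}. Since $e$ is a prime, we have $\Omega=\{1\}$ or $\Omega=E$. In the first case the squares of the non-zero integers $\xi_\chi(1)$, for $\chi\in\cN$, add up to $e\le3$. So there are exactly $e$ of them. In the second case the vectors $J\rho$ with $\rho\in\Irr(E)$ are orthonormal, and every $\chi\in\cN$ occurs in one of them. Again $|\cN|=e$. This completes the proof of Theorem~\ref{general}.

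\subsection{Cyclic inertial quotients}
Let $B$ be as in Theorem~\ref{main}. For every prime $\ell\ne p$, the groups $\Out_\cF(T)$ have cyclic Sylow $\ell$-subgroups. Hence $\operatorname{H}^2(\Out_\cF(T),\FF^\times)=1$, and (i) holds. The subgroups of $E$ can be arranged in two chains, so (ii) holds. Finally, $p>4e^2$ implies (iii).

The Brauer correspondent $b$ is controlled with the same defect group and the same fusion system. By Theorem~\ref{general}, both $B$ and $b$ are $p$-permutation equivalent to $\cO L$. Composing one equivalence with the dual of the other proves Theorem~\ref{main}.

\section{Concluding remarks}\label{remarks}
The bound on $p$ cannot be omitted. For $p=3,5,7$ the principal $p$-block of $\operatorname{PSU}(3,p)$ is controlled, with cyclic inertial quotient of order $8$, $8$ and $48$ respectively. By Bouc and Zimmermann~\cite{BZ}, its center is not isomorphic to the center of its Brauer correspondent, so there is no perfect isometry. We do not claim that the bound $4e^2$ is optimal.

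Theorem~\ref{general} shows that any two blocks which satisfy its hypotheses and have the same fusion system are isotypic. Condition (i) is automatic for principal blocks. Condition (ii) is automatic if $E$ acts freely on $D\setminus\{1\}$.

Condition (ii) enters only in Section~\ref{nonexc}, but inner products alone cannot remove it. Suppose that $U$ is a direct product of two cyclic groups of order $n$, and that $\Omega$ is the union of three pairwise complementary subgroups $K_i$ of order $n$. The characters $\Ind_{K_i}^U\eta$ are then the indicator vectors of the rows, columns and symbols of a Cayley table of order $n$. Every other Latin square of order $n$ gives vectors in $\ZZ^{n^2}$ with the same inner products. Excluding these embeddings requires more information than the Weight Conjecture provides to our argument.

We do not know whether every controlled block is isotypic to its Brauer correspondent once $p$ is large compared with the order of the inertial quotient.

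\end{document}
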